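# A short proof that orbit graphs of origamis have large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffreys and Matheus proved that the genus of the $\mathrm{SL}(2,\mathbb Z)$-orbit graphs of primitive origamis in $\mathcal H(2)$, and in the Prym loci of $\mathcal H(4)$ and $\mathcal H(6)$, tends to infinity with the number of squares. We give a short self-contained proof, consisting of a determinant estimate, a trace identity and Euler's formula. It uses no classification or enumeration of origamis, and it works unconditionally in every stratum.

## 1. Introduction

An *origami* with $n$ squares is a connected degree $n$ cover $\pi:X\to\mathbb T=\mathbb R^2/\mathbb Z^2$, branched at most over $0$, up to isomorphism of covers. Throughout, $X$ has genus $g\ge2$. The origami is *primitive* if it covers no origami other than itself and $\mathbb T$. We use only the following consequence of primitivity:

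$$\pi_*:H_1(X;\mathbb Z)\to\mathbb Z^2\ \text{ is onto.}\tag{P}$$

Indeed, $\pi$ always factors through the torus $\mathbb R^2/\pi_*H_1(X;\mathbb Z)$.

A matrix $A\in\mathrm{SL}(2,\mathbb Z)$ acts on origamis by $\pi\mapsto A\circ\pi$, with finite orbits. The *parabolic generators* $T,S$ and the *elliptic generators* $R,U$ are

$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad S=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad U=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.$$

Given an orbit $V$ and one of these pairs, the *orbit graph* $G$ has vertex set $V$ and an edge from $X$ to $AX$ for each $X\in V$ and each generator $A$. We write $\chi(G)=2-2\,\mathrm{genus}(G)$ for the largest Euler characteristic of a closed connected orientable surface in which $G$ embeds.

Since $-I$ is central, it fixes either every point of $V$ or none. Put $m=1$ in the first case and $m=2$ in the second.

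**Theorem.** *Consider any sequence of orbits $V$ of primitive origamis with $n$ squares and genus $g\ge2$. Suppose that $g$ is fixed and $n\to\infty$, or more generally that $(\log n)/g\to\infty$. Then $N=|V|\to\infty$, and*

$$-\chi(G)\ \ge\ \begin{cases}\left(\frac13-o(1)\right)N&\text{for the parabolic generators,}\\[3pt] \left(\frac1{6m}-o(1)\right)N&\text{for the elliptic generators.}\end{cases}$$

*In particular, $|\chi(G)|\to\infty$ for both generating sets.*

The cases $g=2,3,4$ contain the main theorem of Jeffreys and Matheus [JM2, Theorem 1.2]. That theorem asserts that $|\chi(G)|\to\infty$, for both generating sets, in $\mathcal H(2)$ and in the Prym loci of $\mathcal H(4)$ and $\mathcal H(6)$.

### Previous work

McMullen conjectured that the orbit graphs in $\mathcal H(2)$ are expanders. By [GHT], this would force their genus to tend to infinity. Jeffreys and Matheus first proved eventual non-planarity for the parabolic generators in $\mathcal H(2)$ [JM1], and then the theorem just quoted.

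Their proof applies Euler's formula after showing that short faces are rare. It gives $-\chi\ge(\frac15-o(1))N$ for the parabolic generators. Its ingredients are:

- the classification and sizes of the orbits (Hubert–Lelièvre, McMullen, Lelièvre–Royer, Lanneau–Nguyen);
- for hyperbolic words, finiteness of pseudo-Anosov classes of bounded dilatation [AY, Iv];
- for parabolic words, cylinder diagrams and lattice point bounds, or known cusp counts;
- for elliptic words, counts of orbifold points on Teichmüller curves (Mukamel, Torres-Teigell–Zachhuber, and an extension of the latter).

They also treat further families with at most two singularities, assuming conjectures on the classification or growth of orbits [JM2, Theorems 1.5, 1.7, 1.9, 1.11].

In related work, Mohammadi and Rafi [MR] proved that Teichmüller curves, lifted to a fixed finite manifold cover of $\mathcal M_g$, Benjamini–Schramm converge to the hyperbolic plane. They use the equidistribution theorem of Eskin–Mirzakhani–Mohammadi. They also report that Leininger and Wright independently found a softer proof, based on the fact that the shortest closed geodesic becomes long.

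### What is new, and what is borrowed

The proof below uses none of the four ingredients above, and no equidistribution theorem. Lemma 1 replaces pseudo-Anosov finiteness by an explicit inequality, proved directly. Lemma 2 then bounds the number of fixed points of every matrix $A\neq\pm I$ at once, whatever its type. This bound is a *proportion* of the orbit, so we never need to know how large the orbit is. The only background required is Poincaré duality, harmonic forms on a compact Riemann surface, and Euler's formula.

The resulting statement is also stronger. It holds in all strata with no conjectural hypothesis, it allows $g$ to grow, and its error terms are explicit.

Several ideas come from elsewhere. The Euler count follows [JM2]. The eigenvalue bound reproved in Step 1 of Lemma 1, and the use of the operator $F+F^{-1}$, appear in McMullen's work [Mc]. Lemma 2 is an effective, discrete form of the principle used by Leininger and Wright. Its trace identity is classical, and Smillie and Weiss [SW, §3] similarly use commutators to produce short hyperbolic elements of Veech groups.

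## 2. Hyperbolic symmetries have large trace

**Lemma 1.** *Let $X$ be an origami of genus $g\geq 2$ with $n$ squares, satisfying* (P). *If $X$ is fixed by a matrix $A\in \mathrm{SL}(2,\mathbb Z)$ of trace $t$ with $|t|>2$, then*
$$n<(2|t|)^{g-1}.$$

*Proof.* There is a homeomorphism $f:X\to X$ with $\pi\circ f=A\circ\pi$. The map $F=f^*$ on $H=H^1(X;\mathbb Z)$ preserves the intersection form $\langle\alpha,\beta\rangle=\int_X\alpha\wedge\beta$. Let $L\subset H$ be spanned by the pullbacks $dx,dy$ of the coordinate forms of $\mathbb T$. Then $\langle dx,dy\rangle=n$. The map $F$ preserves $L$ and acts on it with the eigenvalues $\lambda^{\pm1}$ of $A$, where $|\lambda|>1$. By (P), a real combination of $dx,dy$ with integer periods lies in $L$. Hence $H/L\cong\mathbb Z^{2g-2}$.

*Step 1: every eigenvalue $\mu$ of $F$ on $H/L$ satisfies $|\lambda|^{-1}<|\mu|<|\lambda|$.*

The splitting $H_{\mathbb C}=L_{\mathbb C}\oplus L_{\mathbb C}^\perp$ is $F$-invariant, so $F$ has a $\mu$-eigenvector outside $L_{\mathbb C}$. Choose linear coordinates $u,v$ on $\mathbb R^2$ in which $A=\operatorname{diag}(\lambda,\lambda^{-1})$. Give $X$ the conformal structure pulled back from $du^2+dv^2$, and represent the eigenvector by a complex harmonic form $\alpha$. Away from $\pi^{-1}(0)$, write $\alpha=a\,du+b\,dv$.

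The form $f^*\alpha$ is cohomologous to $\mu\alpha$, and a harmonic form minimises the $L^2$ norm in its class. Since $f$ preserves area,

$$|\mu|^2\int_X\big(|a|^2+|b|^2\big)\,du\,dv\ \le\ \|f^*\alpha\|^2\ =\ \int_X\big(\lambda^2|a|^2+\lambda^{-2}|b|^2\big)\,du\,dv .$$

(The cone points cause no difficulty. We have $f^*\alpha-\mu\alpha=d\varphi$, where $\varphi$ is continuous on $X$ and smooth off $\pi^{-1}(0)$. Stokes' theorem outside shrinking discs then gives $d\varphi\perp\alpha$.)

If $|\mu|\ge|\lambda|$, the inequality forces $b=0$. Then $a\,du$ is closed and coclosed, so $a$ is constant and $[\alpha]\in L_{\mathbb C}$, a contradiction. Thus $|\mu|<|\lambda|$. The same argument for $f^{-1}$ gives $|\mu|^{-1}<|\lambda|$.

*Step 2: a determinant.*

Define $p:H\to\mathbb Z^2$ by $p(\alpha)=(\langle\alpha,dx\rangle,\langle\alpha,dy\rangle)$. Under Poincaré duality this is $\pi_*$, so it is onto by (P). Also $p(L)=n\mathbb Z^2$.

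The integral operator $\Phi=F+F^{-1}-t$ vanishes on $L$ by Cayley–Hamilton, and it satisfies $\langle\Phi\alpha,\beta\rangle=\langle\alpha,\Phi\beta\rangle$. Hence $p\circ\Phi=0$, and $p$ induces a surjection

$$H/(L+\Phi H)\longrightarrow(\mathbb Z/n\mathbb Z)^2 .$$

The $2g-2$ eigenvalues of $\Phi$ on $H/L$ are the numbers $\mu+\mu^{-1}-t$. By Step 1,
$$|\mu+\mu^{-1}|\le|\mu|+|\mu|^{-1}<|\lambda|+|\lambda|^{-1}=|t|,$$
so each of these eigenvalues is nonzero and has modulus less than $2|t|$. Therefore

$$n^2\le\big|H/(L+\Phi H)\big|=\big|\det(\Phi\text{ on }H/L)\big|<(2|t|)^{2g-2}.\qquad\blacksquare$$

## 3. Every non-central matrix has few fixed points

From now on, fix an orbit $V$ of origamis satisfying (P), and put

$$N=|V|,\qquad \varepsilon=\sqrt6\;n^{-1/(2g-2)} .$$

Under the hypothesis of the Theorem, $\varepsilon\to0$. Lemma 1 says that if a matrix of trace $t>2$ fixes a point of $V$, then $t>3/\varepsilon^2$.

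Write $\operatorname{Fix}(A)\subset V$ for the fixed set of $A$, and $\|A\|$ for the largest absolute value of an entry of $A$.

**Lemma 2.** *Every $A\ne\pm I$ in $\mathrm{SL}(2,\mathbb Z)$ satisfies $|\operatorname{Fix}(A)|\le\|A\|\,\varepsilon N$. Moreover, $\varepsilon N\ge1$.*

*Proof.* Let $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, and suppose first that $c\neq0$. If $X$ and $T^jX$ both lie in $\operatorname{Fix}(A)$, with $j\ge1$, then $X$ is fixed by $A^{-1}T^{-j}AT^j$. Multiplying out gives

$$\operatorname{tr}\big(A^{-1}T^{-j}AT^j\big)=2+c^2j^2 .$$

Hence $3c^2j^2\ge2+c^2j^2>3/\varepsilon^2$, that is, $j>1/(|c|\varepsilon)$. It follows that the sets

$$T^j\operatorname{Fix}(A),\qquad 0\le j\le 1/(|c|\varepsilon),$$

are pairwise disjoint. They have equal size, and there are more than $1/(|c|\varepsilon)$ of them. So $|\operatorname{Fix}(A)|\le|c|\,\varepsilon N$.

If $c=0$, then $b\ne0$. Use $S$ in place of $T$; the trace is then $2+b^2j^2$.

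Finally, let $j$ be the length of some $T$-orbit in $V$. Then $j\le|\operatorname{Fix}(T^j)|\le j\,\varepsilon N$, so $\varepsilon N\geq 1$. $\blacksquare$

## 4. Euler's formula

Let $G$ be either orbit graph on $V$. A *cycle* is a closed path with no repeated vertex or edge; lengths one and two are allowed. Once a starting vertex and a direction are chosen, a cycle spells a word in the generators and their inverses. The value of this word in $\mathrm{SL}(2,\mathbb Z)$ fixes the starting vertex. Call the cycle *central* if this value is $\pm I$. This does not depend on the choices.

**Lemma 3.** *Let $\ell\ge3$. If a spanning subgraph $G'\subset G$ has $e$ edges and no central cycle of length less than $\ell$, then*

$$-\chi(G)\ge\Big(1-\frac2\ell\Big)e-N-8^\ell\varepsilon N .$$

*Proof.* There are $4^k$ words of length $k$, and their values have entries of absolute value at most $2^k$. A cycle is determined by its word and its starting vertex. By Lemma 2, $G'$ therefore has at most $8^k\varepsilon N$ cycles of each length $k<\ell$. Delete an edge from each of these cycles. Since $\varepsilon N\ge1$, the number $r$ of deleted edges satisfies $r+1\le8^\ell\varepsilon N$.

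The remaining graph has $N$ vertices, $e-r$ edges and no cycle shorter than $\ell$. Restrict to it any embedding of $G$ in a closed connected surface $\Sigma$, and let $s$ be the number of complementary regions.

Suppose $s\ge2$. For each region, the edges having that region on exactly one side form a nonempty subgraph with even degrees. This subgraph contains a cycle, so it has at least $\ell$ edges. Each edge is counted for at most two regions. Thus, whether or not $s\geq 2$, we have $s\le1+2(e-r)/\ell$.

Each region has Euler characteristic at most $1$, so

$$-\chi(\Sigma)\ \ge\ (e-r)-N-s\ \ge\ \Big(1-\frac2\ell\Big)e-N-(r+1).\qquad\blacksquare$$

## 5. Proof of the Theorem

By Lemma 2, $N\ge1/\varepsilon\to\infty$. It remains to choose $G'$ and $\ell$ in Lemma 3.

### Parabolic generators

We claim that $G$ itself has no central cycle of length at most $5$. A cycle spells a cyclically reduced word. Up to cyclic permutation, such a word of length at most $5$ is either $T^aS^b$ with $(a,b)\ne(0,0)$, or $T^aS^bT^cS^d$ with $abcd\ne0$. We have

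$$T^aS^b=\begin{pmatrix}1+ab&a\\b&1\end{pmatrix},\qquad (T^cS^d)^{-1}=\begin{pmatrix}1&-c\\-d&1+cd\end{pmatrix}.$$

So a word of the first kind is not $\pm I$. If a word of the second kind is $\pm I$, comparing diagonal entries gives $ab=cd=-2$, and the word has length $6$. This proves the claim.

Lemma 3 with $G'=G$, $e=2N$ and $\ell=6$ gives

$$-\chi(G)\ge\Big(\frac13-8^6\varepsilon\Big)N .$$

### Elliptic generators

Here $R^2=U^3=-I$. Form $G'$ by **keeping exactly one $R$-edge in each $R$-orbit, and deleting exactly one $U$-edge in each $U$-orbit.**

*The graph $G'$ has no central cycle.* Its $U$-edges form a forest, so every cycle spells a word

$$U^{a_k}R^{\pm1}\cdots U^{a_1}R^{\pm1},\qquad k\ge1 .$$

Note that $R^{-1}=-R$, $UR=S$ and $U^{-1}R=-T$. If $k=1$, the value of the word is therefore $\pm R$, $\pm S$ or $\pm T$.

If $k\ge2$, no $a_i$ is divisible by $3$. Otherwise $U^{a_i}=\pm I$ would be a power of $R$, and two distinct $R$-edges of $G'$ would lie in the same $R$-orbit. So, up to sign, the value is a nonempty product of copies of $S$ and $T$. Such a product has a positive off-diagonal entry, so it is not $\pm I$.

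*The graph $G'$ has many edges.* Every $R$-orbit has at most $2m$ points, so there are at least $N/(2m)$ of them. A $U$-orbit has exactly $3m$ points unless it lies in $\operatorname{Fix}(U^2)$. Since $\|U^2\|=1$, Lemma 2 shows that there are at most $N/(3m)+\varepsilon N$ orbits of $U$. Hence

$$e\ \ge\ \frac N{2m}+N-\frac N{3m}-\varepsilon N\ =\ \Big(1+\frac1{6m}-\varepsilon\Big)N .$$

Since also $e\le2N$, Lemma 3 gives, for every $\ell\ge3$,

$$-\chi(G)\ge\Big(\frac1{6m}-\frac4\ell-(8^\ell+1)\,\varepsilon\Big)N .$$

Let $\varepsilon\to0$ and then $\ell\to\infty$. This completes the proof. $\blacksquare$

## 6. Remarks

These remarks are not needed for the proof.

**1. The constant $1/6$ is sharp.** Suppose $m=1$. This holds in $\mathcal H(2)$ and in the two Prym loci, because of the hyperelliptic or Prym involution. At each vertex, order the edges cyclically as outgoing $R$, incoming $R$, outgoing $U$, incoming $U$. In the resulting embedding, every $R$-orbit and every $U$-orbit bounds a face. So $\chi(G)\ge N-2N+N/2+N/3=-N/6$, and the elliptic orbit graph has genus $(\frac1{12}+o(1))N$. Unlike [JM2, §9], our argument never needs this embedding to have minimal genus.

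**2. Lemma 1 is attained in genus two.** There it reads $n\le2|t|-1$. The examples in [JM2, Remark 4.3] include origamis with $n=5,7,9$ fixed by $ST$, $ST^2$, $ST^3$ respectively. These matrices have traces $3,4,5$.

**3. Imprimitive origamis.** For any origami of genus $g\geq 2$, let $\Lambda=\pi_*H_1(X;\mathbb Z)$ and $d=n/[\mathbb Z^2:\Lambda]$. The number $d$ is constant on orbits, and a matrix fixing $X$ preserves $\Lambda$. In Lemma 1, take $x,y$ to be coordinates with respect to an oriented basis of $\Lambda$. Then $\langle dx,dy\rangle=d$, and the proof gives $d<(2|t|)^{g-1}$. So the Theorem holds without primitivity, with $d$ in place of $n$. In particular, the conclusion $|\chi|\to\infty$ of each of [JM2, Theorems 1.5, 1.7, 1.9, 1.11] holds unconditionally and along the full sequence.
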